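# Small knots of large rank with fewer than $n^4$ crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n\ge2$ and $1\le l\le n$ we give an explicit small $l$-component link in $S^3$ with fewer than $n^4$ crossings whose Heegaard genus, bridge number and rank all equal $n$. This improves Worden's theorem, which has the bound $4\pi n^5$, requires $l\mid n$ and $n\ge 4l$, and does not control rank. We also construct explicit small hyperbolic knots of arbitrarily large rank in every closed orientable irreducible non-Haken Seifert manifold.

## 1. Introduction

Let $L$ be a link in a closed orientable 3-manifold, with exterior $E$. It is *small* if $E$ is irreducible and every closed orientable incompressible surface in $E$ is boundary parallel. It is *meridionally small* if $E$ contains no essential orientable surface whose boundary is a nonempty union of meridians.

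The *rank* of $L$ is the least number of generators of $\pi_1E$. Its *Heegaard genus* is the least genus of a Heegaard splitting of $E$, with the boundary tori divided between the two sides in any way.

### Previous results

Agol [A] constructed small links with arbitrarily many components. Building on this, Worden [W] gave, for each $l\ge1$ and each multiple $n\ge4l$ of $l$, a small $l$-component link in $S^3$ with Heegaard genus and bridge number $n$ and fewer than $4\pi n^5$ crossings. I know of no later improvement. Both constructions choose Dehn filling coefficients using Hatcher's theorem on boundary slopes [H], so neither specifies a particular link.

For other ambient manifolds, Lopez [L] stated that every Seifert manifold over $S^2$ with at most three exceptional fibres contains infinitely many small hyperbolic knots. Matsuda [M] reported a gap in the proof. Ichihara [I] found explicit small hyperbolic knots in all spherical manifolds except prism manifolds and three others, and asked for explicit examples in prism manifolds.

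### New results

In the braid group $B_n$, let $T_j=(\sigma_1\cdots\sigma_{j-1})^j$ be the full twist on the first $j$ strands, with $T_1=1$. Put
$$D_r=(\sigma_rT_r^6)(\sigma_{r-1}T_{r-1}^6)\cdots(\sigma_1T_1^6),$$
$$\beta_{n,l}=(D_1\sigma_1^3)\cdots(D_{n-l}\sigma_1^3)\cdot D_{n-l+1}\cdots D_{n-1}\cdot D_1\cdots D_{n-1}\cdot T_n^5 .$$

**Theorem A.** *Let $n\ge2$ and $1\le l\le n$. The closure of $\beta_{n,l}$ has $l$ components and is small and meridionally small. Its rank, Heegaard genus, bridge number and braid index all equal $n$. Its crossing number is*
$$n(n-1)(n^2-n+4)+3(n-l)<n^4 .$$
*It is hyperbolic if $n\ge3$.*

The range $l\le n$ is the full possible range for an $n$-bridge link. To my knowledge, these are also the first small knots shown to have arbitrarily large rank.

Smallness follows from a criterion whose threshold does not depend on $n$. Call the sequence $1;\ 2,1;\ 3,2,1;\ \dots;\ n-1,\dots,1$ the *staircase*.

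**Theorem B.** *Suppose that $i_1,\dots,i_m\in\{1,\dots,n-1\}$ contains the staircase as a consecutive subsequence. Let $s_1,\dots,s_m\ge3$ and $e\ge1$. Then the closure of*
$$\sigma_{i_1}T_{i_1}^{s_1}\cdots\sigma_{i_m}T_{i_m}^{s_m}\,T_n^e$$
*is small and meridionally small.*

**Corollary C.** *For $n\ge2$, every coset of every finite-index subgroup of $B_n$ contains a positive braid with small closure.*

**Theorem D.** *Let $M$ be a closed orientable Seifert manifold over $S^2$ with at most three exceptional fibres and finite $H_1(M)$. For every even $k\ge4$, the manifold $M$ contains an explicit small, meridionally small, hyperbolic knot whose rank and Heegaard genus are at least $k-1$.*

By geometrization, these $M$ are exactly the closed orientable irreducible non-Haken manifolds that are not hyperbolic. Theorem D extends the existence of small knots of large genus from $S^3$ to all of them, and it answers Ichihara's question.

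I do not know whether the exponent 4 is optimal. It cannot be less than 2. Indeed, small knots in $S^3$ are meridionally small [CGLS, Theorem 2.0.3], so by [DPSS] their bridge number is at most linear in the tree-width of any diagram. A diagram with $c$ crossings has tree-width $O(\sqrt c)$.

### Method and credit

Twisting along the curves of a path of pants decompositions is Agol's construction. At the end of [A] he also remarks, without proof, that his argument applies to any path containing his path. Lemma 4 is an algebraic counterpart of that remark.

The main new tool is the potential of Section 4, which replaces Hatcher's theorem. It was suggested by the gleams of Turaev's shadows [Tu] and the twist numbers of Hatcher and Oertel [HO]. The fixed-point arguments follow Serre [Se], and the lower bounds use Fox 3-colourings. No result of [A] or [W] is used.

## 2. Actions on trees

Groups act on simplicial trees without inversions, and "point" means vertex. Put $|g|=\min_v d(v,gv)$, and let $A(g)$ be the subtree on which the minimum is attained. An element or subgroup is *elliptic* if it fixes a point. If $|g|>0$, then $A(g)$ is a line, which $g$ translates by $|g|$.

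We use three standard facts; see [Se, §I.6].

**(T1)** We have $d(v,gv)=|g|+2d(v,A(g))$. If $v\notin A(g)$, then both $[v,gv]$ and $[v,g^{-1}v]$ begin with the path from $v$ to $A(g)$. So if they begin with different edges, then $v\in A(g)$.

**(T2)** Finitely many pairwise intersecting subtrees have a common point.

**(T3)** Suppose $|g|>0$ and $h$ agrees with $g$ on a nondegenerate segment of $A(g)$. Then $|h|=|g|$, the segment lies in $A(h)$, and $g$ and $h$ induce the same orientation on it.

To see (T3), take an edge $[u,v]$ of the segment pointing in the direction of $g$. Then $[u,hu]=[u,gu]$, and $[hu,h^2u]$ begins with $[gu,gv]$. So there is no backtracking at $hu$.

**Lemma 1.** *Let $B$ be an elliptic subgroup generated by a finite set $X$, and let $g$ be any element. Some $u\in\operatorname{Fix}B$ satisfies*
$$d(u,gu)\le\max\{|gb|:b\in X\cup\{1\}\}.$$
*In particular, if $g$ and all $gb$ with $b\in X$ are elliptic, then $\langle B,g\rangle$ is elliptic.*

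*Proof.* Choose $u\in\operatorname{Fix}B$ minimizing $d(u,gu)$. If $u\in A(g)$, we are done. Otherwise let $e$ be the first edge from $u$ towards $A(g)$. By minimality, some $b\in X$ moves $e$. The segments from $u$ to $gbu=gu$ and to $(gb)^{-1}u$ begin with the distinct edges $e$ and $b^{-1}e$. Hence $|gb|=d(u,gu)$. ∎

**Lemma 2.** *Let $x$ and $z$ be elliptic, and suppose $|g|,|gx|,|gz|,|gzx|\le N$. Then there are $u\in\operatorname{Fix}x$ and $w\in\operatorname{Fix}z$ with*
$$d(w,u)+d(u,gw)\le N.$$

*Proof.* Choose $u\in\operatorname{Fix}x$ and $w\in\operatorname{Fix}z$ minimizing $D=d(w,u)+d(u,gw)$.

If $u=w$, then $\langle x,z\rangle$ is elliptic. Lemma 1 gives a fixed point $u'$ of this group with $d(u',gu')\le N$, and the pair $(u',u')$ works.

If $u=gw$, apply Lemma 1 to $\langle x,gzg^{-1}\rangle$, noting that $g\cdot gzg^{-1}$ is conjugate to $gz$. For the resulting point $u'$, the pair $(u',g^{-1}u')$ works.

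In the remaining case, let $e,e'$ be the first edges of $[u,w]$ and $[u,gw]$. If $e=e'=x^{-1}e$, then moving $u$ along $e$ decreases $D$. So $x^{-b}e\ne e'$ for some $b\in\{0,1\}$. In the same way, if $f,f'$ are the first edges of $[w,u]$ and $[w,g^{-1}u]$, then $z^af\ne f'$ for some $a\in\{0,1\}$.

Put $h=gz^ax^b$, so that $h(x^{-b}w)=gw$ and $hu=gz^au$. By the choice of $a$ and $b$, the path through $x^{-b}w,\ u,\ gw,\ hu$ does not backtrack. Its $h$-translates therefore form a line, which $h$ translates by $D$. Thus $D=|h|\le N$. ∎

**Lemma 3.** *If $z$ and $H=\langle B,zBz^{-1}\rangle$ are elliptic, then so is $\langle H,z\rangle$.*

*Proof.* Let $y\in\operatorname{Fix}H$, and let $y'$ be the point of $\operatorname{Fix}z$ nearest to $y$. The group $B$ fixes $y$ and $z^{-1}y$, while $zBz^{-1}$ fixes $y$ and $zy$. By (T1), $y'$ lies on both $[y,z^{-1}y]$ and $[y,zy]$. So $H$ fixes $y'$. ∎

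## 3. Braids acting on tuples

A *tuple* in a group $G$ is a sequence $(x_0,\dots,x_n)$ of its elements. It is determined by its partial products $p_j=x_0x_1\cdots x_j$. We use the following moves, reading words from left to right.

- For $1\le i\le n-1$, the move $\sigma_i$ replaces $(x_i,x_{i+1})$ by $(x_ix_{i+1}x_i^{-1},x_i)$. It changes only one partial product:
$$p_i\longmapsto p_{i+1}p_i^{-1}p_{i-1}.\tag{1}$$
- If $c$ commutes with $p_j$, the *twist by $c$ at level $j$* replaces $p_i$ by $cp_ic^{-1}$ for $i\le j$, and leaves the other partial products unchanged. The move $T_j$ is the twist by $p_j$ at level $j$.

The moves $\sigma_i$ and $T_j$ are the Artin action of braids on strands $0,\dots,n$, with $T_j$ the full twist on strands $0,\dots,j$. They preserve the subgroup generated by the tuple. When $x_0=1$, they give the Artin action of the elements of $B_n$ with the same names. Only Section 7 needs $x_0\ne1$.

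Let $T_j'$ be the move that fixes $p_0,\dots,p_j$ and replaces $p_i$ by $p_j^{-1}p_ip_j$ for $i>j$. Replacing each $T_j$ in a word by $T_j'$ changes the tuple at each stage only by an overall conjugation. We call the result the *primed* word.

From now on, $G$ acts on a tree.

**Lemma 4.** *Apply to a tuple the word $\prod_\nu\sigma_{i_\nu}T_{i_\nu}^{s_\nu}$, where $(i_\nu)$ is the staircase and the $s_\nu$ are any integers. Suppose that $x_1,\dots,x_n$ are elliptic, and that all partial products at all stages are elliptic. Then $\langle p_0,\dots,p_n\rangle$ is elliptic.*

*Proof.* Let $H_r=\langle p_0,\dots,p_r\rangle$, formed from the initial tuple. Lemma 1 shows that $H_1=\langle p_0,x_1\rangle$ is elliptic. Suppose that $H_r$ is elliptic, with $r<n$.

The moves before the row $r,r-1,\dots,1$ have index less than $r$, so they preserve both $H_r$ and $H_{r+1}$. Now let $p_j$ denote the partial products at the start of this row. The element $z=p_{r+1}p_r^{-1}$ is conjugate to $x_{r+1}$, so it is elliptic.

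Apply the primed row. Just before $\sigma_j$, the partial products in positions $0,\dots,j+1$ are $p_0,\dots,p_j,zp_j$. This holds for $j=r$. It passes from $j$ to $j-1$ because $\sigma_j$ puts $zp_{j-1}$ in position $j$, by (1), and $T_j'$ does not change positions $\le j$.

Hence $zp_j$ is elliptic for $0\le j\le r$. By Lemma 1, $H_{r+1}=\langle H_r,z\rangle$ is elliptic. ∎

## 4. The potential

Fix $N>0$. Put $\chi(g)=1$ if $|g|=N$, and $\chi(g)=0$ otherwise. When $\chi(g)=1$ and $u,v\in A(g)$, let $\theta_g(u,v)$ be the signed distance from $u$ to $v$, positive in the direction in which $g$ translates.

A tuple is *$N$-bounded* if $x_1,\dots,x_n$ are elliptic and $|p_j|\le N$ for all $j$. A *marking* of such a tuple is a sequence of points $v_0,\dots,v_{n+1}$ such that

- $x_jv_j=v_j$ for $1\le j\le n$, and
- $v_j,v_{j+1}\in A(p_j)$ whenever $\chi(p_j)=1$.

Call $v_0$ and $v_{n+1}$ the *ends*. The conditions on different $v_j$ are independent of one another.

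Markings exist. For $1\le j\le n$, Lemma 1 gives $v_j\in\operatorname{Fix}x_j$ with $d(v_j,p_{j-1}v_j)=d(v_j,p_jv_j)\le N$. This point lies on the required axes by (T1). Choose the ends on $A(p_0)$ and $A(p_n)$.

Define
$$\Phi=\sum_{j:\ \chi(p_j)=1}\theta_{p_j}(v_{j+1},v_j).$$

**Lemma 5.**

1. *$\Phi$ depends only on the tuple and the ends.*
2. *Suppose $c$ commutes with $p_j$ and $c^a=p_j^b$ with $a\ne0$. Twist by $c$ at level $j$, and replace $v_0$ by $cv_0$. Then $\Phi$ changes by $\frac ba N\chi(p_j)$.*
3. *Suppose $\sigma_i$ carries one $N$-bounded tuple to another, replacing $p_i$ by $p_i'$. Keep the ends fixed. Then, for some $\delta\in[0,N]$, the change in $\Phi$ is*
$$\delta\,\big(\chi(p_{i-1})+\chi(p_{i+1})-\chi(p_i)-\chi(p_i')\big).$$

*Proof.* (1) Replace one point $v_j$, with $1\le j\le n$, by another permitted point $v_j'\neq v_j$. If $\chi(p_{j-1})=\chi(p_j)=0$, nothing changes.

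Otherwise the segment $[v_j,v_j']$ lies on the axis of an element of $\{p_{j-1},p_j\}$ of length $N$. The two elements agree on this segment, because $x_j$ fixes it. By (T3) both have length $N$, and
$$\theta_{p_{j-1}}(v_j,v_j')=\theta_{p_j}(v_j,v_j').$$
The $j$th term of $\Phi$ increases by this number, and the $(j-1)$st decreases by it.

(2) Use the marking $cv_0,\dots,cv_j,v_{j+1},\dots,v_{n+1}$. Only the $j$th term can change. If $\chi(p_j)=1$, then $c$ preserves the oriented line $A(p_j)$ and translates it by $bN/a$.

(3) Put $g=p_{i-1}$, $x=x_i$ and $z=x_ix_{i+1}x_i^{-1}$. Then
$$p_{i-1}=g,\qquad p_i=gx,\qquad p_i'=gz,\qquad p_{i+1}=gzx.$$
Take $u,w$ from Lemma 2, and put $\delta=d(w,u)\le N$.

Let $h=gz^ax^b$ with $a,b\in\{0,1\}$. The path from $x^{-b}w$ through $u$ to $gw=h(x^{-b}w)$ has length at most $N$. If $\chi(h)=1$, it must therefore be a segment of $A(h)$, and
$$\theta_h(x^{-b}w,u)=\delta.\tag{2}$$

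So we may mark the old tuple with $(v_i,v_{i+1})=(u,x^{-1}w)$ and the new tuple with $(v_i,v_{i+1})=(w,u)$, keeping all other points the same. By (2), the affected terms behave as follows whenever they are present.

- The term of $p_{i-1}$ increases by $\theta_g(w,u)=\delta$.
- The term of $p_i$, equal to $\theta_{gx}(x^{-1}w,u)=\delta$, disappears.
- The term of $p_i'$, equal to $\theta_{gz}(u,w)=-\delta$, appears.
- The term of $p_{i+1}$ increases by $\theta_{gzx}(x^{-1}w,u)=\delta$. ∎

## 5. The smallness criterion

Say that a link has *property (F)* if every action of its group on a tree in which all meridians are elliptic has a fixed point.

**Lemma 6.** *A link with property (F) is small and meridionally small. If its Heegaard genus is at least 3, it is hyperbolic.*

*Proof.* An essential sphere, a closed essential surface, or an essential meridional surface gives an action on the dual tree with no fixed point [Sh, §1]. (For spheres in a general manifold this uses the Poincaré conjecture.) Meridians can be homotoped off the surface, so they are elliptic. This proves the first statement.

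By Thurston's theorem [Th], a small link exterior is hyperbolic or Seifert fibred. An orientable Seifert manifold with nonempty boundary and no essential torus is obtained from $P\times S^1$, where $P$ is a pair of pants, by filling at most two boundary tori. Its Heegaard genus is thus at most that of $P\times S^1$, which is 2. ∎

**Proof of Theorem B.** We prove property (F). By Artin's presentation, the link group $G$ is generated by meridians $x_1,\dots,x_n$ such that the braid fixes the tuple $(1,x_1,\dots,x_n)$. Let $G$ act on a tree with meridians elliptic.

Let $N$ be the largest translation length of any partial product at any stage of the braid word. Suppose $N>0$. Then all these tuples are $N$-bounded.

Let $a_\nu$ and $b_\nu$ be the values of $p_{i_\nu}$ just before and just after the letter $\sigma_{i_\nu}$. For each $i$, the length $|p_i|$ changes only at letters with $i_\nu=i$, and it returns to its initial value. Therefore
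$$\sum_\nu\chi(a_\nu)=\sum_\nu\chi(b_\nu).$$

Over the whole word, the tuple returns to itself and the end $v_{n+1}$ does not move. The end $v_0$ does not enter $\Phi$, since $p_0=1$. So the total change in $\Phi$ is zero. Dividing by $N$, Lemma 5 gives
$$0\ \ge\ \sum_\nu\big(s_\nu\chi(b_\nu)-\chi(a_\nu)-\chi(b_\nu)\big)+e\chi(p_n)=\sum_\nu(s_\nu-2)\chi(b_\nu)+e\chi(p_n).$$
Hence neither $p_n$ nor any $b_\nu$ has length $N$. But every index $1,\dots,n-1$ occurs among the $i_\nu$, so every partial product at every stage is conjugate to $1$, to $p_n$, or to some $b_\nu$. This contradicts the definition of $N$.

Thus $N=0$. The tuple at the start of the staircase generates $G$, so $G$ is elliptic by Lemma 4. Lemma 6 completes the proof. ∎

**Proof of Corollary C.** It suffices to treat cosets of the kernel of a homomorphism $\phi$ from $B_n$ to a finite group $Q$. Let $\alpha\in B_n$, and let $\Delta$ be the positive word whose indices form the staircase.

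Each $\phi(\sigma_i)$ has finite order, so some positive word $w$ satisfies $\phi(\Delta w)=\phi(\alpha)$. Insert $T_i^{3|Q|}$ after every letter $\sigma_i$ of $\Delta w$, and append $T_n^{3|Q|}$. The image under $\phi$ is unchanged, and Theorem B applies. ∎

## 6. Proof of Theorem A

**Lemma 7.** *Suppose a link group has at least $3^d$ homomorphisms to $S_3$ that send all meridians to transpositions and have the same composition with the sign map. Then the rank and the Heegaard genus of the link are at least $d$.*

*Proof.* Each generator has at most three possible images of the prescribed sign. This gives the bound on rank.

Let $V$ be one side of a Heegaard splitting of genus $g$. Then $\pi_1V$ surjects onto the link group. It is a free product of $g$ factors, each of which is infinite cyclic or a peripheral $\mathbb Z^2$.

There are at most three possible restrictions to a cyclic factor. On a peripheral factor, the meridian has three possible images. The longitude commutes with that transposition and has prescribed sign, so its image is then determined. Hence $3^d\le3^g$. ∎

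**Smallness.** Since $T_1=1$, the braid $\beta_{n,l}$ has the form in Theorem B, with all $s_\nu=6$ and $e=5$. So its closure has property (F).

**Components.** Let $\Delta_{r+1}=\sigma_1(\sigma_2\sigma_1)\cdots(\sigma_r\cdots\sigma_1)$ be the half twist on the first $r+1$ strands. We have $\Delta_{r+1}\sigma_1=\sigma_r\Delta_{r+1}$ and $\Delta_n^2=T_n$. So deleting the factors $T_i^6$ from all the $D_r$ turns $\beta_{n,l}$ into
$$\sigma_1^3\sigma_2^3\cdots\sigma_{n-l}^3\,T_n^6.\tag{3}$$
The deleted factors are pure braids, and the permutation of (3) has $l$ cycles.

**Rank and genus.** The group $S_3$ has exponent 6, so every $T_j^6$ acts trivially on tuples in $S_3$. Each $\sigma_i^3$ acts trivially on tuples of transpositions. By (3), $\beta_{n,l}$ fixes all $3^n$ tuples of $n$ transpositions. Lemma 7 shows that the rank and the Heegaard genus are at least $n$.

Both are at most the bridge number, which is at most the braid index, which is at most $n$. So all four equal $n$. Lemma 6 gives hyperbolicity for $n\ge3$.

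**Crossing number.** The word $T_i$ has length $i(i-1)$, and the factor $\sigma_iT_i^6$ occurs $2(n-i)$ times in the rows $D_r$. Since $\sum_i(n-i)\binom i2=\binom{n+1}4$, the length of $\beta_{n,l}$ is
$$\lambda=n(n-1)+24\binom{n+1}{4}+5n(n-1)+3(n-l)=n(n-1)(n^2-n+4)+3(n-l).$$
For $n\ge2$ we have $n^4-\lambda\ge 2n^3-5n^2+n+3>0$.

The Seifert surface of this positive braid is a fibre [St], so its Euler characteristic $n-\lambda$ is maximal among Seifert surfaces. By Yamada [Y], the number of Seifert circles of any diagram is at least the braid index $n$. A diagram with $c$ crossings therefore satisfies $n-c\le n-\lambda$. So the crossing number is $\lambda$. ∎

## 7. Proof of Theorem D

Let $P$ be a pair of pants, and let $f$ be the fibre class of $P\times S^1$. Orient the boundary curves $\gamma_0,\gamma_1,\gamma_2$ of a section so that $\gamma_0=\gamma_1+\gamma_2$ in homology. Then $M$ is obtained by filling along slopes $a_i\gamma_i-b_if$ with $a_i>0$. Put $r_i=b_i/a_i$. Finiteness of $H_1(M)$ means that
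$$r_0\ne r_1+r_2.\tag{4}$$

### Step 1. The knot

Put $n=2k$ and $m=\binom n2+3(k-1)$. Choose a multiple $s$ of 6 with
$$s>2m+|r_0|+|r_1|+|r_2|.$$
On strands $0,\dots,n$, define
$$\rho_i=\sigma_iT_i^s,\qquad W_j=\prod_{r=1}^{j-1}(\rho_r\cdots\rho_1),\qquad \beta=W_n\,\rho_1^3\cdots\rho_{k-1}^3\,T_n^s .$$
The word $\beta$ has $m$ letters $\rho_i$, and $m+1$ twists with exponent $s$.

Regard strand 0 as the hole of an annulus with $n$ marked points. Then $\beta$ is a homeomorphism of this annulus, and $T_j$ is the Dehn twist about the circle $C_j$ enclosing the hole and the first $j$ points.

The permutation of $\beta$ is the reversal of $1,\dots,n$ followed by a $k$-cycle on $1,\dots,k$. This is an $n$-cycle. So the marked points trace out a knot $K$ in the mapping torus.

Forgetting the marked points, $\beta$ is a power of the Dehn twist about the core. The mapping torus is thus a circle bundle over an annulus, with $C_k\times\{0\}$ as a fibre. Drilling out this fibre gives a manifold $Y\cong P\times S^1$ containing $K$.

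Let $F=\langle x_0,\dots,x_n\rangle$ be the free fundamental group of the punctured annulus, based on the outer boundary. Write $p_j$ and $q_j$ for the partial products before and after applying $\beta$. Let $h$ be the product of the $m+1$ elements by which we twist, with later ones on the left. Then $q_0=hp_0h^{-1}$.

Cut $Y\setminus K$ along the two pieces of the level-0 surface. By van Kampen's theorem, $\pi_1(Y\setminus K)$ is generated by $F,t,t'$, with relations
$$tq_jt^{-1}=p_j\quad(j\ge k),\qquad t'q_jt'^{-1}=p_j\quad(j\le k).\tag{5}$$
Put
$$c=t^{-1}t',\qquad S=(m+1)s,\qquad t_0=t'hp_0^{-S}.$$
The three boundary tori of $Y$ have groups $\langle p_0,t_0\rangle$, $\langle q_k,c\rangle$ and $\langle p_n,t\rangle$. For the first, note that the inner torus is generated by $p_0$ and an element $t'y$ commuting with $p_0$, where $y\in F$. Then $yp_0y^{-1}=q_0$, which forces $y\in h\langle p_0\rangle$.

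In $H_1(Y)$ every partial product equals $f$. So $[h]=Sf$ and $[t_0]=[c]+[t]$. Hence $t_0,c,t$ are the boundary curves of a section, and we may take them as $\gamma_0,\gamma_1,\gamma_2$.

Filling gives a knot $K\subset M$. Its group $G$ is obtained by adding to (5) the relations
$$t_0^{a_0}=p_0^{b_0},\qquad c^{a_1}=q_k^{b_1},\qquad t^{a_2}=p_n^{b_2}.\tag{6}$$

To prove property (F), let $G$ act on a tree with $x_1,\dots,x_n$ elliptic. Let $H$ be the image of $F$ in $G$.

### Step 2. The group $H$ is elliptic

Let $N$ be the largest translation length of a partial product at any stage of $\beta$, and suppose $N>0$. Let $g_1^s,\dots,g_{m+1}^s$ be the elements by which we twist, each $g_\nu$ being the relevant partial product. Every index $1,\dots,n$ occurs as the level of a twist. So, by (5), every partial product at every stage is conjugate in $G$ to $p_0$ or to some $g_\nu$.

Apply $\beta$, then twist by $c$ at level $k$, and then conjugate the whole tuple by $t$ while moving its marking by $t$. The last operation does not change $\Phi$. By (5) the tuple returns to itself. The ends become $tchv_0=t_0p_0^Sv_0$ and $tv_{n+1}$.

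We compute the change in $\Phi/N$ in two ways: from the motion of the ends using (6), and move by move using Lemma 5. This gives
$$(r_0+S)\chi(p_0)-r_2\chi(p_n)=\varepsilon+s\sum_{\nu=1}^{m+1}\chi(g_\nu)+r_1\chi(q_k).\tag{7}$$
Here $\varepsilon$ is the contribution of the $m$ letters $\sigma_i$, so $|\varepsilon|\le2m$.

By (7) and the choice of $s$, the integer $\sum_\nu\big(\chi(g_\nu)-\chi(p_0)\big)$ has absolute value less than 1, so it is zero. Its summands are all nonnegative or all nonpositive, so each is zero.

Thus $\chi$ is constant on all partial products, and by the definition of $N$ this constant is 1. Lemma 5(3) now gives $\varepsilon=0$. Then (7) reads $r_0-r_2=r_1$, contradicting (4).

So $N=0$, and $H$ is elliptic by Lemma 4. By (6), the elements $t$, $c$ and $t'h=t_0p_0^S$ each have a nonzero power that is elliptic. They are therefore elliptic too.

### Step 3. Two generating sets for $H$

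Put
$$O=\langle p_k,\dots,p_n\rangle,\qquad O'=\langle q_k,\dots,q_n\rangle,$$
$$I=\langle p_0,\dots,p_k\rangle,\qquad I'=h^{-1}\langle q_0,\dots,q_k\rangle h.$$
We claim that
$$H=\langle O,O'\rangle=\langle I,I'\rangle.\tag{8}$$
Note that the elements $h^{-1}q_jh$ are the final partial products for the primed word.

The moves $\rho_i$ and $\rho_j$ commute when $|i-j|\ge2$, and so do their primed versions. Hence
$$W_n=W_kUW_k,\qquad U=\prod_{b=1}^k(\rho_{k+b-1}\cdots\rho_{b}).$$
The moves of $\beta$ outside $U$ are $T_n^s$ and letters $\rho_i$ with $i<k$. They preserve the subgroup generated by the partial products in positions $k,\dots,n$. Their primed versions preserve the subgroup generated by those in positions $0,\dots,k$. So it suffices to prove (8) for the word $U$.

Label the partial products that occur during $U$ by pairs $(a,b)$ with $0\le a,b\le k$, where $a+b$ is the position. The initial labels are
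$$(0,0),\dots,(k,0),(k,1),\dots,(k,k).$$
In row $b$, the letter $\sigma_{a+b-1}$ replaces the label $(a,b-1)$ by $(a-1,b)$, and the neighbouring labels are $(a-1,b-1)$ and $(a,b)$. Twists do not change labels. The final labels are
$$(0,0),\dots,(0,k),(1,k),\dots,(k,k).$$
Call the elements that carry a given label at some stage its *values*. By (1), at each letter $\sigma_i$, any three of the four values involved generate the fourth.

We show by downward induction on $a+b$ that all values lie in $J=\langle O,O'\rangle$. Two values of one label differ by conjugation by a product of values in higher positions. So it suffices to find one value of each label in $J$. If $a=k$, there is one in $O$. If $b=k$, there is one in $O'$. Otherwise one is generated by values of $(a+1,b)$, $(a,b+1)$ and $(a+1,b+1)$. Hence $J=H$.

For $\langle I,I'\rangle$, use the primed word and upward induction. Two values of one label now differ by conjugation by a product of values in lower positions. If $b=0$, there is a value in $I$. If $a=0$, there is one in $I'$. Otherwise one is generated by values of $(a-1,b)$, $(a,b-1)$ and $(a-1,b-1)$. This proves (8).

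### Step 4. The group $G$ is elliptic

By (5), we have $O=tO't^{-1}$ and $I=(t'h)I'(t'h)^{-1}$. So (8) and Lemma 3 show that $\langle H,t\rangle$ and $\langle H,t'h\rangle=\langle H,t'\rangle$ are elliptic.

In particular, $t$, $t'$ and $t^{-1}t'=c$ are elliptic, so $\langle t,t'\rangle$ is elliptic by Lemma 1. The fixed trees of $H$, $t$ and $t'$ thus meet pairwise. By (T2), $G=\langle H,t,t'\rangle$ fixes a point. So $K$ has property (F).

### Step 5. Rank and genus

Since $k$ is even, there are $3^{k-1}$ sequences $\mathbf a$ of $k$ transpositions in $S_3$ with product 1. Let $\mathbf a'$ be the image of $\mathbf a$ under the half twist $\Delta_k$. The full twist $\Delta_k^2$ acts by conjugation by the product, so $\Delta_k$ takes $\mathbf a'$ back to $\mathbf a$.

Send $x_0,t,t'$ to 1, and send $(x_1,\dots,x_n)$ to $(\mathbf a,\mathbf a')$. Since $6\mid s$, all twists in $\beta$ act trivially and $h$ maps to 1. The word $U$ exchanges the two halves of a tuple, conjugating the second half by the product of the first. So $W_kUW_k$ acts by
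$$(\mathbf a,\mathbf a')\mapsto(\mathbf a',\mathbf a')\mapsto(\mathbf a',\mathbf a')\mapsto(\mathbf a,\mathbf a').$$
The factors $\rho_i^3$ act trivially, so the relations (5) hold. The elements $p_0,q_k,p_n,t_0,c,t$ all map to 1, so the relations (6) hold too.

We obtain $3^{k-1}$ homomorphisms as in Lemma 7. The rank and the Heegaard genus of $K$ are therefore at least $k-1\ge3$. By Lemma 6, $K$ is small, meridionally small and hyperbolic. ∎
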